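\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb,mathtools,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\newcommand{\bk}{\mathbf k}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\sgn}{sgn}

\title{When are chromatic functions complete graph invariants?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05C60; Secondary: 05C15, 05C31, 05E05}
\keywords{chromatic functions, graph homomorphisms, Kneser graphs, graph polynomials, graph invariants}

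\begin{document}

\begin{abstract}
The chromatic function $X_T(G)$ enumerates the homomorphisms from a graph $G$ to a target $T$ according to how often each vertex of $T$ is used. We determine exactly which families of targets give a complete invariant of $G$. For targets with complex edge weights, this happens if and only if the weights satisfy no common multilinear identity. For unweighted targets, it happens if and only if every finite graph is an induced subgraph of some target, which is the converse of a theorem of Miezaki, Munemasa, Nishimura, Sakuma, and Tsujie. It follows that homomorphism counts into a proper hereditary class never determine all graphs, and that no strongly polynomial sequence of targets defines a complete graph polynomial. We also answer a question of Nishimura: no single Kneser chromatic function is complete, and the size of the color sets needed to distinguish all graphs on $n$ vertices is linear in $n$.
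\end{abstract}

\maketitle

\section{Introduction}

Counting colorings is one of the oldest ways to tell two graphs apart. A \emph{homomorphism} from a graph $G$ to a \emph{target} graph $T$ is a map $f\colon V(G)\to V(T)$ that sends edges to edges, and $\hom(G,T)$ denotes the number of such maps. Complete targets give proper colorings and the chromatic polynomial. Stanley \cite{Sta95} refined this count by recording how often each color is used. Miezaki, Munemasa, Nishimura, Sakuma, and Tsujie \cite{MMNST24} made the same refinement for an arbitrary, possibly infinite, target. Their \emph{$T$-chromatic function} is
\[
X_T(G)=\sum_{f}\ \prod_{v\in V(G)}x_{f(v)},
\]
where $f$ ranges over the homomorphisms from $G$ to $T$. We call a family $\T$ of targets \emph{complete} if any two graphs with $X_T(G)=X_T(G')$ for all $T\in\T$ are isomorphic.

A family is \emph{universal} if every finite graph is an induced subgraph of one of its members. Universal families are complete \cite{MMNST24}. The leading example consists of the Kneser graphs $K_{\N,k}$ for $k\ge1$, whose vertices are the $k$-subsets of $\N$ and whose edges join disjoint sets. The case $k=1$ is Stanley's chromatic symmetric function, which is not complete but is conjectured to distinguish trees. Nishimura \cite{Nis24} proved that $k=2$ does distinguish trees, suggested that it might distinguish bipartite graphs as well, and asked:

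\begin{center}
Is there a fixed $k$ for which $X_{K_{\N,k}}$ distinguishes all finite graphs?
\end{center}

We show that there is not, and we solve the general problem behind this question by characterizing all complete families. The characterization is most natural when each pair $s,t$ of target vertices carries a complex weight $A_T(s,t)$, with weights $0$ and $1$ recovering graphs. A \emph{multilinear identity of order $h$} for $T$ is a nonzero polynomial in variables $y_{ij}$, $1\le i<j\le h$, that has degree at most one in each variable and vanishes under every substitution $y_{ij}=A_T(t_i,t_j)$ with $t_1,\dots,t_h\in V(T)$. For example, $y_{12}y_{13}y_{23}$ is an identity for every triangle-free graph.

\begin{theorem}\label{thm:main}
A family of weighted targets is complete if and only if its members have no multilinear identity in common.
\end{theorem}

We prove the two directions in the following form:
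\begin{enumerate}[label=(\alph*),ref=\alph*]
\item\label{item:easy} If $G\not\cong G'$, then the targets $T$ with $X_T(G)=X_T(G')$ have a multilinear identity in common.
\item\label{item:hard} For every $h\ge2$, there are nonisomorphic connected graphs $G$ and $G'$ such that $X_T(G)=X_T(G')$ for \emph{every} target $T$ that satisfies some multilinear identity of order $h$.
\end{enumerate}
Part~\eqref{item:easy} is a short computation with coefficients (Theorem~\ref{thm:easy}). The substance lies in part~\eqref{item:hard} (Theorem~\ref{thm:hard}), where one pair of graphs must work for infinitely many targets of unbounded size. For unweighted targets, we deduce that the sufficient condition of \cite{MMNST24} is also necessary.

\begin{corollary}\label{cor:universal}
A family of unweighted targets is complete if and only if it is universal. In particular, for every graph $K$ there are nonisomorphic connected graphs $G$ and $G'$ such that $\hom(G,T)=\hom(G',T)$ for every finite graph $T$ with no induced copy of $K$.
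\end{corollary}

Thus, homomorphism counts into a proper hereditary class never determine all graphs. Our second application concerns graph polynomials. A sequence $(T_{\bk})$ of finite targets, indexed by $\bk\in\N^d$, is \emph{strongly polynomial} if each homomorphism count into $T_{\bk}$ is a polynomial in $\bk$ (see Definition~\ref{def:strong}). This framework goes back to de la Harpe and Jaeger \cite{dlHJ95}. It includes the chromatic, Tutte, edge elimination, and subgraph component polynomials, along with infinitely many others \cite{GGN16,GNO16}. None of them is complete.

\begin{corollary}\label{cor:polynomials}
Given finitely many strongly polynomial sequences of targets with real weights, there are nonisomorphic connected graphs on which all of the associated graph polynomials agree.
\end{corollary}

Corollary~\ref{cor:universal} already answers Nishimura's question, because $K_{\N,k}$ has no induced copy of the disjoint union $K_{k+1}\uplus K_1$. The graphs it provides are enormous, however, so we treat Kneser targets separately. Following \cite{MMNST24}, define the \emph{Kneser functional index} $I(n)$ as the least $k$ such that $X_{K_{\N,1}},\dots,X_{K_{\N,k}}$ together distinguish all graphs with at most $n$ vertices.

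\begin{theorem}\label{thm:kneser}
For all $n\ge19$, we have $\lfloor (n-1)/6\rfloor\le I(n)\le n-1$.
\end{theorem}

We also show that no fixed $k$ suffices for bipartite graphs (Corollary~\ref{cor:bipartite}).

To prove part~\eqref{item:hard}, we build a graph in levels, where each new level has one vertex for every subset of the earlier vertices. We permute the vertices within the levels and add the resulting homomorphism weights with signs. This sum factors into determinants, one for each level after the first, and a multilinear identity forces one of them to vanish. Finally, we attach a gadget that admits precisely the even permutations as symmetries. The signed sum then becomes a multiple of the difference between the chromatic functions of two graphs.

\begin{remark}
Several ingredients are classical. Building a universal graph from subsets of earlier vertices goes back to Rado \cite{Rad64}. Detecting linear dependence by an alternating sum is the idea behind the Capelli identities of ring theory \cite{Row80}, and our path gadget is in the style of Frucht \cite{Fru39}. Pairs of graphs that differ by an odd twist are due to Cai, F\"urer, and Immerman \cite{CFI92}, and the graphs in Section~\ref{sec:kneser} are a variant of theirs. Related parity arguments appear in the reconstruction of sets under group actions \cite{ACKR89}. To our knowledge, the determinant factorization in Lemma~\ref{lem:determinants} and its use for chromatic functions are new.
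\end{remark}

Our results belong to the study of homomorphism profiles. A graph $G$ is determined by the numbers $\hom(F,G)$ over all graphs $F$ \cite{Lov67}, and also by the numbers $\hom(G,T)$ over all graphs $T$ \cite{CV93}. Restrictions of the first, or \emph{left}, profile have received much attention \cite{Rob22,NS26}, and Dvo\v{r}\'ak \cite{Dvo10} showed that $2$-degenerate graphs $F$ already suffice. Corollary~\ref{cor:universal} shows that the \emph{right} profile behaves very differently. Restricted right profiles were investigated in \cite{GGN11,AKW21}, and the power of finitely many counts in \cite{CFLX21}. A negative result in the same spirit is the theorem of Hogan, Scott, Tamitegama, and Tan \cite{HSTT24} that no finite family of generalized chromatic polynomials, which count induced subgraphs of coloring graphs, is complete.

\textbf{Structure of the paper.} Section~\ref{sec:def} fixes notation and records a formula for the coefficients of $X_T(G)$. Section~\ref{sec:kneser} proves Theorem~\ref{thm:kneser} and introduces the sign argument in its simplest form. Section~\ref{sec:main} has five subsections. We prove part~\eqref{item:easy} in Section~\ref{subsec:easy} and part~\eqref{item:hard} in Sections~\ref{subsec:determinants} and~\ref{subsec:pair}. Corollaries~\ref{cor:universal} and~\ref{cor:polynomials} follow in Sections~\ref{subsec:unweighted} and~\ref{subsec:polynomials}, respectively.

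\section{Definitions and Notation}\label{sec:def}

Unless stated otherwise, graphs are finite and simple and have at least one vertex. We write $\overline G$ for the complement of $G$. The set of positive integers is $\N$, and $[n]=\{1,\dots,n\}$.

\begin{definition}
A \emph{target} $T$ is a finite or countable set $V(T)$ together with a symmetric function $A_T\colon V(T)\times V(T)\to\mathbb C$. For a graph $G$ and a map $f\colon V(G)\to V(T)$, put
\[
w_G(f)=\prod_{uv\in E(G)}A_T\bigl(f(u),f(v)\bigr)
\qquad\text{and}\qquad
x^f=\prod_{v\in V(G)}x_{f(v)},
\]
where the $x_t$, $t\in V(T)$, are commuting variables. The \emph{$T$-chromatic function} of $G$ is
\[
X_T(G)=\sum_{f\colon V(G)\to V(T)}w_G(f)\,x^f.
\]
If $T$ is finite, then $\hom(G,T)$ is the value of $X_T(G)$ when every $x_t$ equals $1$.
\end{definition}

Each monomial arises from only finitely many maps $f$. Hence $X_T(G)$ is a well-defined formal power series, and all sums below may be rearranged freely. The series is homogeneous of degree $\abs{V(G)}$ and depends only on the isomorphism class of $G$. If the domain of $f$ is larger than $V(G)$, then $w_G(f)$ refers to the restriction of $f$.

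A target is \emph{unweighted} if $A_T$ takes values in $\{0,1\}$. We regard it as a graph that may be infinite and may have loops, and we ignore loops when speaking of its induced subgraphs.

\begin{definition}
Let $p$ be a complex polynomial in the variables $y_{ij}=y_{ji}$, $1\le i<j\le h$. We call $p$ \emph{multilinear} if it has degree at most one in each variable. For a tuple $t=(t_1,\dots,t_h)\in V(T)^h$, with repetitions allowed, let $p(t)$ be the value of $p$ at $y_{ij}=A_T(t_i,t_j)$. A \emph{multilinear identity of order $h$} for $T$ is a nonzero multilinear $p$ with $p(t)=0$ for all $t\in V(T)^h$.
\end{definition}

An identity need not involve every variable, so an identity of order $h$ is also one of order $h+1$. As an example, every complete graph satisfies $(1-y_{12})(1-y_{13})y_{23}$, which expresses that equality of colors is transitive.

For a graph $G$ with vertex set $[n]$, define the multilinear polynomial
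\[
p_G=\sum_{\sigma\in S_n}\ \prod_{uv\in E(G)}y_{\sigma(u)\sigma(v)}.
\]
Its monomials are the edge sets of the copies of $G$ on $[n]$, and its coefficients are positive. Consequently $p_G\ne0$, and two graphs on $[n]$ satisfy $p_G=p_{G'}$ if and only if they are isomorphic. The next lemma says that the values of $p_G$ are the coefficients of $X_T(G)$, up to factors that do not depend on $G$.

\begin{lemma}\label{lem:coefficient}
Let $G$ be a graph on $[n]$ and let $t\in V(T)^n$. Let $\mu(t)$ be the number of $\sigma\in S_n$ with $t\circ\sigma=t$. Then $p_G(t)$ equals $\mu(t)$ times the coefficient of $x_{t_1}\cdots x_{t_n}$ in $X_T(G)$.
\end{lemma}

\begin{proof}
View $t$ as a map $[n]\to V(T)$, so that $p_G(t)=\sum_{\sigma}w_G(t\circ\sigma)$. The maps $f$ with $x^f=x_{t_1}\cdots x_{t_n}$ are exactly those of the form $t\circ\sigma$, and each is obtained from $\mu(t)$ permutations.
\end{proof}

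\section{Kneser Targets Need Color Sets of Linear Size}\label{sec:kneser}

In this section, we prove Theorem~\ref{thm:kneser}. The lower bound comes from a graph with $m$ switches arranged in a cycle, all attached to one vertex $o$. Only the parity of the switch settings matters up to isomorphism. A color set of size less than $m$ at $o$ must miss one of the switches, and so it cannot detect this parity.

Fix $m\ge3$. For $s=(s_i)_{i\in\mathbb Z/m\mathbb Z}$ with entries in $\F_2$, let $H_s$ be the graph on the $6m+1$ vertices
\[
o,\qquad u_i^a,\qquad v_i^{ab}\qquad(i\in\mathbb Z/m\mathbb Z,\ a,b\in\F_2)
\]
with the following edges. Each $v_i^{ab}$ is adjacent to $u_i^a$ and to $u_{i+1}^b$, and it is adjacent to $o$ if and only if $a+b=s_i$. Figure~\ref{fig:switch} shows one switch. Put $G_s=\overline{H_s}$ and $\abs{s}=\sum_i s_i\in\F_2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={inner sep=2pt}]
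\node (u0) at (0,0.8) {$u_i^0$};
\node (u1) at (0,-0.8) {$u_i^1$};
\node (w0) at (6,0.8) {$u_{i+1}^0$};
\node (w1) at (6,-0.8) {$u_{i+1}^1$};
\node (v00) at (3,1.5) {$v_i^{00}$};
\node (v01) at (3,0.5) {$v_i^{01}$};
\node (v10) at (3,-0.5) {$v_i^{10}$};
\node (v11) at (3,-1.5) {$v_i^{11}$};
\node (o) at (9,0) {$o$};
\draw (u0)--(v00)--(w0);
\draw (u0)--(v01)--(w1);
\draw (u1)--(v10)--(w0);
\draw (u1)--(v11)--(w1);
\draw[red,thick] (v00) to[out=10,in=130] (o);
\draw[red,thick] (v11) to[out=-10,in=230] (o);
\end{tikzpicture}
\caption{The $i$th switch of $H_s$ when $s_i=0$. When $s_i=1$, the red edges join $o$ to $v_i^{01}$ and $v_i^{10}$ instead.}\label{fig:switch}
\end{figure}

\begin{lemma}\label{lem:switch-parity}
We have $G_s\cong G_{s'}$ if and only if $\abs{s}=\abs{s'}$.
\end{lemma}

\begin{proof}
It suffices to treat the complements. For a fixed $i$, consider the map
\[
u_i^a\mapsto u_i^{a+1},\qquad v_{i-1}^{ab}\mapsto v_{i-1}^{a,b+1},\qquad v_i^{ab}\mapsto v_i^{a+1,b}
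\]
that fixes all other vertices. It is an isomorphism from $H_s$ to the graph obtained by changing both $s_{i-1}$ and $s_i$. Such changes connect any two vectors of the same parity.

Conversely, $o$ has degree $2m\ge6$ in $H_s$, while every other vertex has degree at most $4$. Delete $o$ and its neighbors. What remains is $2$-regular, and it joins $u_i^a$ to $u_{i+1}^{a+s_i+1}$ by a path of length two. After all $m$ steps, the superscript has changed by $\abs{s}+m$. Thus, the remaining graph consists of two cycles if $\abs{s}+m=0$ in $\F_2$, and of one cycle otherwise. This shows that the isomorphism class of $H_s$ determines $\abs{s}$.
\end{proof}

\begin{lemma}\label{lem:switch-equal}
If $k<m$, then $X_{K_{\N,k}}(G_s)$ does not depend on $s$.
\end{lemma}

\begin{proof}
Write $T=K_{\N,k}$. Let $G_*$ be obtained from $G_s$ by deleting all edges of the form $ov_i^{ab}$. This graph does not depend on $s$. For a map $f\colon V(G_*)\to V(T)$ and $c\in\F_2$, put
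\[
\alpha_i^c(f)=\prod_{a+b\ne c}A_T\bigl(f(o),f(v_i^{ab})\bigr).
\]
Then $w_{G_s}(f)=w_{G_*}(f)\prod_i\alpha_i^{s_i}(f)$, and therefore
\begin{equation}\label{eq:switch-sum}
\sum_s(-1)^{\abs{s}}X_T(G_s)=\sum_f x^f\,w_{G_*}(f)\prod_i\bigl(\alpha_i^0(f)-\alpha_i^1(f)\bigr).
\end{equation}
Suppose $w_{G_*}(f)\ne0$. The vertices $v_i^{ab}$ form a clique in $G_*$, so the sets $f(v_i^{ab})$ are pairwise disjoint. The $k$-set $f(o)$ meets at most $k$ of them. Since $k<m$, there is an index $i$ for which $f(o)$ is disjoint from all four sets $f(v_i^{ab})$, and then $\alpha_i^0(f)=\alpha_i^1(f)=1$. Hence every term on the right side of \eqref{eq:switch-sum} vanishes.

By Lemma~\ref{lem:switch-parity}, the left side equals $2^{m-1}\bigl(X_T(G_s)-X_T(G_{s'})\bigr)$ for any $s,s'$ with $\abs{s}=0$ and $\abs{s'}=1$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kneser}]
Let $m=\lfloor(n-1)/6\rfloor\ge3$. Lemmas~\ref{lem:switch-parity} and~\ref{lem:switch-equal} give two nonisomorphic graphs on $6m+1\le n$ vertices that have the same Kneser chromatic functions for all $k<m$. Thus, $I(n)\ge m$.

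For the upper bound, let $T=K_{\N,n-1}$, and suppose that $G$ and $G'$ have at most $n$ vertices and satisfy $X_T(G)=X_T(G')$. Write $V(G)=[\ell]$. Assign a different element of $\N$ to each non-edge $ij$ of $G$, and place it in sets $t_i$ and $t_j$. Then enlarge each $t_i$ to size $n-1$ with elements used nowhere else. For $i\ne j$, the sets $t_i$ and $t_j$ are disjoint exactly when $ij\in E(G)$, so $p_G(t)>0$.

By Lemma~\ref{lem:coefficient}, the series $X_T(G)$ is nonzero. Hence $G'$ also has $\ell$ vertices, and $p_{G'}(t)=p_G(t)>0$. This means that $G'$ is isomorphic to a spanning subgraph of $G$. The same holds with the roles exchanged, so $G\cong G'$.
\end{proof}

\section{Any Family With a Multilinear Identity Is Incomplete}\label{sec:main}

We now prove Theorem~\ref{thm:main} and its corollaries. The argument in Section~\ref{sec:kneser} used a specific forbidden configuration and an abelian group of twists. To handle an arbitrary identity, we replace that group by a product of symmetric groups. The differences in \eqref{eq:switch-sum} then become determinants.

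\subsection{A failure of completeness yields an identity}\label{subsec:easy}

We begin with part~\eqref{item:easy}. For unweighted targets, it recovers the sufficiency theorem of \cite{MMNST24}, as we explain in Section~\ref{subsec:unweighted}.

\begin{theorem}\label{thm:easy}
If $G\not\cong G'$, then there is a single polynomial that is a multilinear identity for every target $T$ with $X_T(G)=X_T(G')$.
\end{theorem}

\begin{proof}
Suppose first that both graphs have vertex set $[n]$. Then $p_G-p_{G'}$ is nonzero and multilinear. By Lemma~\ref{lem:coefficient}, it vanishes on $V(T)^n$ whenever $X_T(G)=X_T(G')$.

If the graphs have different orders, then $X_T(G)$ and $X_T(G')$ are homogeneous of different degrees, so they are equal only when both are zero. In that case, Lemma~\ref{lem:coefficient} shows that $p_G$ is an identity for $T$.
\end{proof}

\subsection{Alternating sums over the power set graph are products of determinants}\label{subsec:determinants}

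Fix integers $r\ge3$ and $h\ge2$. The value $r=3$ is enough for Theorem~\ref{thm:main}; larger values will be used for bipartite graphs.

\begin{definition}
Let $L_1=U_1$ be a set of $r$ vertices. For $2\le j\le h$, introduce the new vertices
\[
L_j=\{(j,S):S\subseteq U_{j-1}\},
\]
and put $U_j=U_{j-1}\cup L_j$. The \emph{power set graph} $B$ has vertex set $U=U_h$, and its edges join each $(j,S)$ to the elements of $S$. We call $L_1,\dots,L_h$ the \emph{levels} of $B$.
\end{definition}

Let $\Gamma$ be the group of permutations of $U$ that fix $L_1$ pointwise and preserve each level. We write $\gamma_j$ for the restriction of $\gamma\in\Gamma$ to $L_j$, so that $\sgn(\gamma)=\prod_{j=2}^h\sgn(\gamma_j)$. Let $\gamma B$ be the graph on $U$ with edges $\gamma(u)\gamma(v)$ for $uv\in E(B)$.

Given a target $T$ and a map $f\colon U\to V(T)$, define matrices $M_j(f)$ for $2\le j\le h$ by
\[
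M_j(f)[v,S]=\prod_{u\in S}A_T\bigl(f(v),f(u)\bigr)\qquad(v\in L_j,\ S\subseteq U_{j-1}).
\]
We identify the column index $S$ with the row index $(j,S)$. This makes $M_j(f)$ a square matrix with a well-defined determinant. The following factorization is the main step of the proof.

\begin{lemma}\label{lem:determinants}
For every target $T$ and every map $f\colon U\to V(T)$,
\[
\sum_{\gamma\in\Gamma}\sgn(\gamma)\,w_{\gamma B}(f)=\prod_{j=2}^h\det M_j(f).
\]
\end{lemma}

\begin{proof}
Group the edges of $B$ by their endpoint in the higher level. This gives
\[
w_{\gamma B}(f)=\prod_{j=2}^hF_j(\gamma),\qquad\text{where}\quad
F_j(\gamma)=\prod_{S\subseteq U_{j-1}}M_j(f)\bigl[\gamma_j(j,S),\,\gamma(S)\bigr].
\]
Here $\gamma(S)\subseteq U_{j-1}$ is the image of the set $S$. The factor $F_j(\gamma)$ depends only on $\gamma_2,\dots,\gamma_j$.

Fix $\gamma_2,\dots,\gamma_{j-1}$, and let $\pi$ be the permutation $S\mapsto\gamma(S)$ of the subsets of $U_{j-1}$. By the Leibniz formula, $\sum_{\gamma_j}\sgn(\gamma_j)F_j(\gamma)$ is the determinant of the matrix obtained by permuting the columns of $M_j(f)$ according to $\pi$. It therefore equals $\sgn(\pi)\det M_j(f)$.

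We claim that $\pi$ is even. A transposition of an $\ell$-element set acts on the subsets as a product of $2^{\ell-2}$ disjoint transpositions. This number is even for $\ell\ge3$, and $\abs{U_{j-1}}\ge r\ge3$. The claim follows because transpositions generate the symmetric group. Hence
\[
\sum_{\gamma_j}\sgn(\gamma_j)F_j(\gamma)=\det M_j(f),
\]
whatever the values of $\gamma_2,\dots,\gamma_{j-1}$. Summing over $\gamma_h,\gamma_{h-1},\dots,\gamma_2$, in this order, proves the lemma.
\end{proof}

When $T$ is unweighted, the row of $M_j(f)$ indexed by $v$ is determined by the set of $u\in U_{j-1}$ for which $f(u)$ is adjacent to $f(v)$. The determinant can be nonzero only if all rows differ, that is, only if every subset of $U_{j-1}$ occurs in this way. One can then find any $h$-vertex adjacency pattern by choosing one vertex from each level in turn. The next lemma is the weighted form of this observation.

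\begin{lemma}\label{lem:identity}
If $T$ satisfies a multilinear identity of order $h$, then $\prod_{j=2}^h\det M_j(f)=0$ for every map $f\colon U\to V(T)$.
\end{lemma}

\begin{proof}
Suppose that every $M_j(f)$ is nonsingular. We prove the following statement by induction on $j\in[h]$: for each nonzero multilinear polynomial $p$ in the variables $y_{ab}$, $1\le a<b\le j$, there are $v_1\in L_1,\dots,v_j\in L_j$ with
\[
p\bigl(f(v_1),\dots,f(v_j)\bigr)\ne0.
\]
The case $j=h$ shows that $T$ has no identity of order $h$.

For $j=1$, the polynomial $p$ is a nonzero constant. For $j\ge2$, write
\[
p=\sum_{J\subseteq[j-1]}p_J\prod_{a\in J}y_{aj},
\]
where each $p_J$ is multilinear and involves only indices below $j$. Some $p_J$ is nonzero. By induction, we can choose $v_1,\dots,v_{j-1}$ so that the numbers $c_J=p_J(f(v_1),\dots,f(v_{j-1}))$ are not all zero. For every $v\in L_j$,
\[
p\bigl(f(v_1),\dots,f(v_{j-1}),f(v)\bigr)=\sum_{J\subseteq[j-1]}c_J\,M_j(f)\bigl[v,\{v_a:a\in J\}\bigr].
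\]
The vertices $v_1,\dots,v_{j-1}$ lie in different levels, so different sets $J$ index different columns. The right side is thus the entry in row $v$ of a nontrivial linear combination of columns of $M_j(f)$. Since $M_j(f)$ is nonsingular, it is nonzero for some $v=v_j$.
\end{proof}

\subsection{Turning the alternating sum into a pair of graphs}\label{subsec:pair}

The graphs $\gamma B$ are all isomorphic, so Lemma~\ref{lem:determinants} does not yet compare two different graphs. We now attach a gadget that separates the even permutations from the odd ones and makes no further distinctions.

Let $\Gamma^+$ be the subgroup of even permutations in $\Gamma$. List the elements of $U$ as $u_1,\dots,u_N$ with $u_N\in L_h$. Put $c(i)=2i$ if $u_i\in L_1$ and $c(i)=2i+1$ otherwise. The numbers $c(i)$ are distinct and positive, and $c(N)=2N+1$.

\begin{definition}\label{def:pair}
Let $W$ be the graph obtained from the independent set $U$ as follows. For each $\beta\in\Gamma^+$, add a new path
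\[
z_{\beta,0},\ z_{\beta,1},\ \dots,\ z_{\beta,2N+1},
\]
and join $z_{\beta,c(i)}$ to $\beta(u_i)$ for every $i\in[N]$. For $\gamma\in\Gamma$, let $G(\gamma)$ be obtained from $W$ by adding the edges of $\gamma B$. Fix an odd permutation $\tau\in\Gamma$, and put
\[
G_{r,h}=G(\mathrm{id})\qquad\text{and}\qquad G'_{r,h}=G(\tau).
\]
\end{definition}

\begin{lemma}\label{lem:two-classes}
We have $G(\gamma)\cong G(\delta)$ if and only if $\sgn(\gamma)=\sgn(\delta)$. Every $G(\gamma)$ is connected, and it is bipartite if $h=2$.
\end{lemma}

\begin{proof}
Each $\eta\in\Gamma^+$ extends to an automorphism of $W$ by $z_{\beta,i}\mapsto z_{\eta\beta,i}$. This extension is an isomorphism from $G(\gamma)$ to $G(\eta\gamma)$. Thus, permutations of the same sign give isomorphic graphs.

Conversely, let $\phi\colon G(\gamma)\to G(\delta)$ be an isomorphism. Every vertex of $U$ has degree at least $\abs{\Gamma^+}\ge8!/2$, while every other vertex has degree at most $3$. Hence $\phi(U)=U$, and $\phi$ permutes the added paths, which are the components left after deleting $U$. The end $z_{\beta,2N+1}$ of a path has a neighbor in $U$, and the end $z_{\beta,0}$ does not. It follows that there is some $\eta\in\Gamma^+$ with $\phi(z_{\mathrm{id},i})=z_{\eta,i}$ for all $i$. Comparing the unique neighbors of $z_{\mathrm{id},c(i)}$ and $z_{\eta,c(i)}$ in $U$ gives $\phi(u_i)=\eta(u_i)$. Therefore $\eta\gamma B=\delta B$, so $\theta=\delta^{-1}\eta\gamma\in\Gamma$ is an automorphism of $B$.

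We show that $\theta$ is the identity. It fixes $U_1$ pointwise. If it fixes $U_{j-1}$ pointwise, then it fixes each $(j,S)$, because $(j,S)$ is the only vertex of $L_j$ whose neighborhood in $U_{j-1}$ is $S$. By induction, $\theta=\mathrm{id}$, and hence $\sgn(\delta)=\sgn(\eta\gamma)=\sgn(\gamma)$.

Connectivity holds because every vertex of $U$ has a neighbor on every path. If $h=2$, color $z_{\beta,i}$ by the parity of $i$, color $L_1$ odd, and color $L_2$ even. The definition of $c(i)$ makes this a proper $2$-coloring.
\end{proof}

We can now express the difference of the two chromatic functions by an exact formula, valid for all targets.

\begin{lemma}\label{lem:difference}
For every target $T$,
\[
X_T(G_{r,h})-X_T(G'_{r,h})=\frac1{\abs{\Gamma^+}}\sum_{f\colon V(W)\to V(T)}x^f\,w_W(f)\prod_{j=2}^h\det M_j(f|_U).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:two-classes},
\[
\abs{\Gamma^+}\bigl(X_T(G_{r,h})-X_T(G'_{r,h})\bigr)=\sum_{\gamma\in\Gamma}\sgn(\gamma)X_T(G(\gamma)).
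\]
All of the graphs $G(\gamma)$ have vertex set $V(W)$. Since $W$ has no edges inside $U$, we have $w_{G(\gamma)}(f)=w_W(f)\,w_{\gamma B}(f)$. Exchange the sums over $\gamma$ and $f$, and apply Lemma~\ref{lem:determinants}.
\end{proof}

Part~\eqref{item:hard} follows by combining these lemmas.

\begin{theorem}\label{thm:hard}
For every $h\ge2$, the graphs $G_{3,h}$ and $G'_{3,h}$ are connected and nonisomorphic, and
\[
X_T(G_{3,h})=X_T(G'_{3,h})
\]
for every target $T$ that satisfies a multilinear identity of order $h$.
\end{theorem}

\begin{proof}
The first assertion is part of Lemma~\ref{lem:two-classes}. By Lemma~\ref{lem:identity}, every term of the sum in Lemma~\ref{lem:difference} is zero.
\end{proof}

Theorems~\ref{thm:easy} and~\ref{thm:hard} together prove Theorem~\ref{thm:main}. Note that the identity in Theorem~\ref{thm:hard} may vary with $T$, as long as its order is bounded. In particular, a finite union of incomplete families is incomplete.

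\subsection{Unweighted targets are complete exactly when they are universal}\label{subsec:unweighted}

A forbidden induced subgraph gives an identity. The only point requiring care is that an identity must also vanish on tuples with repeated entries.

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
Suppose that $\T$ is universal. Every assignment of zeros and ones to the variables $y_{ij}$, $1\le i<j\le h$, then arises from a tuple in some member of $\T$. A multilinear polynomial that vanishes at all such assignments is zero. Hence the members of $\T$ have no common identity, and $\T$ is complete by Theorem~\ref{thm:easy}.

Conversely, let $K$ be a graph on $[\ell]$. Form a graph $K^+$ on $[2\ell]$ by joining a new vertex $\ell+i$ to $i$ for each $i\in[\ell]$, and put
\[
p=\prod_{ij\in E(K^+)}y_{ij}\prod_{ij\in E(\overline{K^+})}(1-y_{ij}).
\]
This polynomial is nonzero and multilinear. Suppose that $p(t)\ne0$ for a tuple $t$ in an unweighted target $T$. For distinct $i,j\in[\ell]$, we have $A_T(t_{\ell+i},t_i)=1$ and $A_T(t_{\ell+i},t_j)=0$, so $t_i\ne t_j$. Thus $t_1,\dots,t_\ell$ induce a copy of $K$.

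Consequently, $p$ is an identity of order $2\ell$ for every unweighted target with no induced copy of $K$. By Theorem~\ref{thm:hard}, all such targets fail to distinguish $G_{3,2\ell}$ from $G'_{3,2\ell}$. Setting every $x_t$ equal to $1$ gives the assertion about homomorphism counts.
\end{proof}

Taking complements turns this into a statement about subgraph counts. It applies, for instance, to the classes of bipartite graphs, triangle-free graphs, and graphs of bounded degeneracy.

\begin{corollary}
For every graph $K$, there are two nonisomorphic graphs of the same order that contain equally many subgraphs isomorphic to $F$, for every graph $F$ with no induced copy of $K$.
\end{corollary}

\begin{proof}
Let $K^+$ be as in the preceding proof; it contains $K$ and has no isolated vertices. That proof, applied to $\overline{K^+}$, gives nonisomorphic graphs $G$ and $G'$ of the same order $n$ with $X_T(G)=X_T(G')$ for every graph $T$ that has no induced copy of $\overline{K^+}$.

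Let $F$ be a graph with no induced copy of $K$. We may assume $\abs{V(F)}\le n$. Add isolated vertices to $F$ to obtain a graph $F_n$ of order $n$. Then $F_n$ has no induced copy of $K^+$, so we may take $T=\overline{F_n}$. The coefficient of $\prod_{t\in V(T)}x_t$ in $X_T(G)$ counts the bijective homomorphisms from $G$ to $\overline{F_n}$. Their inverses are the bijective homomorphisms from $F_n$ to $\overline G$. The number of these is $(n-\abs{V(F)})!\,\abs{\operatorname{Aut}(F)}$ times the number of subgraphs of $\overline G$ isomorphic to $F$. The same holds for $G'$, so $\overline G$ and $\overline{G'}$ are the required graphs.
\end{proof}

For many families, two levels are enough. A set $Y$ of vertices in an unweighted target is \emph{shattered} if every subset of $Y$ is the intersection of $Y$ with the neighborhood of some vertex. The \emph{VC-dimension} of the target is the supremum of the sizes of its finite shattered sets.

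\begin{corollary}\label{cor:bipartite}
For $r\ge3$, the graphs $G_{r,2}$ and $G'_{r,2}$ are nonisomorphic, connected, and bipartite. They have the same $T$-chromatic function for every unweighted target $T$ of VC-dimension less than $r$. In particular, for every $k$, the functions $X_{K_{\N,1}},\dots,X_{K_{\N,k}}$ fail to distinguish some pair of connected bipartite graphs.
\end{corollary}

\begin{proof}
The first assertion is part of Lemma~\ref{lem:two-classes}. Suppose that $\det M_2(f)\ne0$. Then the $2^r$ rows of $M_2(f)$ are distinct, so the sets
\[
\{u\in L_1:A_T(f(v),f(u))=1\}\qquad(v\in L_2)
\]
are all of the subsets of $L_1$. Hence $f$ is injective on $L_1$, and $f(L_1)$ is a shattered set of size $r$. If $T$ has no such set, then Lemma~\ref{lem:difference} gives $X_T(G_{r,2})=X_T(G'_{r,2})$.

Now let $j\le k$, and let $Y$ be a set of $r$ vertices of $K_{\N,j}$. The neighbors in $Y$ of a vertex $t$ are determined by the intersection of $t$ with the union of the sets in $Y$. This union has at most $rk$ elements and $\abs{t}\le k$, so there are at most $(rk+1)^k$ possibilities. Choosing $r\ge3$ with $2^r>(rk+1)^k$ ensures that $Y$ is not shattered.
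\end{proof}

\subsection{Strongly polynomial sequences satisfy identities}\label{subsec:polynomials}

It remains to prove Corollary~\ref{cor:polynomials}. As in \cite{GGN16}, we extend $\hom(F,T)$ to multigraphs $F$ by including one factor in $w_F(f)$ for each parallel edge.

\begin{definition}\label{def:strong}
A sequence $(T_{\bk})_{\bk\in\N^d}$ of finite targets with real weights is \emph{strongly polynomial} if, for every loopless multigraph $F$, there is a polynomial $P_F$ in $d$ variables such that $\hom(F,T_{\bk})=P_F(\bk)$ for all $\bk\in\N^d$. The \emph{associated graph polynomial} is the invariant $G\mapsto P_G$.
\end{definition}

For unweighted targets, parallel edges have no effect, so it is enough to check the condition on simple graphs $F$.

The definition gives no explicit description of the targets, so we find an identity by counting dimensions. Polynomiality reduces the infinitely many conditions on an identity of order $h$ to $2^{O(h\log h)}$ linear equations, which is far fewer than the number of multilinear monomials.

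\begin{lemma}\label{lem:strong}
The members of a strongly polynomial sequence have a multilinear identity in common.
\end{lemma}

\begin{proof}
Write $\|\bk\|=\max_i k_i$. The order of $T_{\bk}$ is $\hom(K_1,T_{\bk})$. The sum $\sum_{s,t}A_{T_{\bk}}(s,t)^2$ is the homomorphism count from two vertices joined by a double edge. Both quantities are polynomials in $\bk$, and the weights are real. Hence there is a positive integer $c$ such that
\begin{equation}\label{eq:growth}
\abs{V(T_{\bk})}\le(2\|\bk\|)^c\qquad\text{and}\qquad\abs{A_{T_{\bk}}(s,t)}\le(2\|\bk\|)^c
\end{equation}
for all $\bk$ and all $s,t\in V(T_{\bk})$.

Let $h\ge2$ and $D=ch^2$. A loopless multigraph $F$ on $[h]$ with edge multiplicities at most two has at most $h(h-1)$ edges. By \eqref{eq:growth}, it satisfies $\abs{P_F(\bk)}\le(2\|\bk\|)^D$ on $\N^d$. Fixing all variables but one, and letting that one grow, we see that $P_F$ has degree at most $D$ in each variable.

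The real multilinear polynomials in the variables $y_{ij}$, $1\le i<j\le h$, form a vector space of dimension $2^{\binom h2}$. Impose on this space the homogeneous linear equations
\[
p(t)=0\qquad\text{for all }\bk\in[D+1]^d\text{ and all }t\in V(T_{\bk})^h.
\]
By \eqref{eq:growth}, there are at most $(D+1)^d(2D+2)^{ch}$ equations. Since $c$ and $d$ are fixed, this number is $2^{O(h\log h)}$. For large $h$, the system therefore has a nonzero solution $p$.

Consider the function
\[
Q(\bk)=\sum_{t\in V(T_{\bk})^h}p(t)^2.
\]
Expanding $p^2$ into monomials expresses $Q$ as a linear combination of polynomials $P_F$, where each $F$ is a loopless multigraph on $[h]$ with multiplicities at most two. Thus, $Q$ is a polynomial of degree at most $D$ in each variable. It vanishes on the grid $[D+1]^d$, so it vanishes identically. Every $p(t)$ is real, and hence $p(t)=0$ for all $\bk\in\N^d$ and all $t\in V(T_{\bk})^h$.
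\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polynomials}]
By Lemma~\ref{lem:strong}, each of the finitely many sequences has a multilinear identity. Let $h\ge2$ be at least as large as all of their orders. By Theorem~\ref{thm:hard}, the graphs $G_{3,h}$ and $G'_{3,h}$ have the same chromatic function, and hence the same homomorphism count, for every target in every sequence. Polynomials that agree on $\N^d$ are equal, so the associated graph polynomials agree.
\end{proof}

\begin{remark}
Our general construction is far from economical: the order of $G_{3,h}$ grows like a tower of exponentials in $h$, and that of $G_{r,2}$ is $2^{O(r2^r)}$. By Corollary~\ref{cor:bipartite}, unweighted targets that distinguish all graphs on at most $n$ vertices must include one of VC-dimension at least $(1-o(1))\log_2\log_2 n$. On the other hand, the argument for the upper bound in Theorem~\ref{thm:kneser} shows that the targets with at most $n$ vertices suffice, and these have VC-dimension at most $\log_2 n$. We do not know the correct order of growth.
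\end{remark}

\end{document}
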